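\documentclass[prd,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Convex throats are round: Uniqueness of thin shell wormholes without $Z_2$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koga (2020) proved that a static vacuum wormhole with a pure tension shell and a constant lapse on the shell consists of two copies of a Schwarzschild exterior, provided that it is $Z_2$-symmetric across the throat and regularly foliated by the lapse.
The symmetry turns the shell into a photon surface, and without it the uniqueness theorems of photon surfaces do not apply.
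In this paper, first, we bound the shear of an asymmetric throat from below by the exterior field equations and from above by the Codazzi equation.
Second, comparing the bounds, we prove a uniqueness theorem in four dimensions which needs no foliation and in which the $Z_2$-symmetry is replaced by the convexity of the two mouths, a condition that is automatic in the symmetric case.
The wormhole must consist of two Schwarzschild exteriors joined at a radius $r_0$ with $(1-2m_+/r_0)(1-2m_-/r_0)=1/9$.
Spherical symmetry is proved not only for pure tension but for every shell of uniform density $\varrho$ and pressure $p$ with $\varrho+2p>0$, and the constancy of the lapse is an assumption only for pure tension.
Finally, we show that, at linear order, the pure tension solutions admit no nonspherical static deformation even if the lapse is allowed to vary on the shell.
\end{abstract}

\maketitle
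\tableofcontents

\section{Introduction}
\label{sec:introduction}
A thin shell wormhole is made of two asymptotically flat regions which share an inner boundary, the throat~\cite{visser}.
All of its matter sits on the throat and is related to the geometry by Israel's junction conditions~\cite{israel}.
The standard examples are obtained from two Schwarzschild exteriors.
Their masses need not agree~\cite{garcia,forghani}, and the reflection-asymmetric models are of observational interest because of their double shadows~\cite{wang,wielgus}.
In these studies spherical symmetry is an ansatz.
\par
Barcel\'o and Visser~\cite{barcelo} observed that a static spherical throat lies on a photon sphere when the shell has pure tension and the wormhole is $Z_2$-symmetric.
Koga~\cite{koga} explained the observation by showing that any $Z_2$-symmetric pure tension shell in vacuum is totally umbilic, that is, a photon surface.
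Combining this with a theorem of Cederbaum~\cite{cederbaum}, Koga proved that a four-dimensional static pure tension wormhole is a doubled Schwarzschild exterior if (1) it is $Z_2$-symmetric, (2) the lapse regularly foliates each side, and (3) the lapse is constant on the shell (Theorem~3 in~\cite{koga}).
\par
The uniqueness theory of photon surfaces has been developed considerably.
Assumption~(2) is unnecessary by the work of Cederbaum and Galloway~\cite{cg1}, and moving equipotential photon surfaces, higher dimensions and nonpositive masses have been treated in~\cite{cg2,cclp,ccf}.
Yoshino~\cite{yoshino} removed assumption~(3) at the perturbative level.
These results all concern umbilic boundaries, so in the wormhole problem they still rely on assumption~(1).
Harvie and Wang~\cite{harvie} proved a uniqueness theorem for equipotential spheres which are not assumed to be umbilic, but they require constant mean curvature, a stability condition and the outer-minimizing property.
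See also~\cite{am,raulot} for rigidity results on equipotential boundaries.
An asymmetric throat is a priori neither umbilic nor of constant mean curvature, and we know of no uniqueness theorem for it.
\par
In this paper, we prove such a theorem (Theorem~\ref{theorem:uniqueness}).
In place of the $Z_2$-symmetry we assume that the throat is convex as seen from each side, i.e. that it flares out in every direction.
For pure tension we may assume instead that its Gauss curvature satisfies $0<K_{\max}\le7K_{\min}$.
Both conditions hold automatically in Koga's setting, so Theorem~3 of~\cite{koga} is a special case.
Both also hold for every asymmetric spherical solution, and the theorem says that there are no other solutions.
Moreover, we allow any shell of uniform density $\varrho$ and pressure $p$ with $\varrho+2p>0$.
\par
The obstacle is the shear of the throat.
It enters the Gauss--Bonnet formula with the sign that spoils the usual rigidity argument.
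We turn this failure into a lower bound for the shear in terms of the fluctuation of the mean curvature.
The Codazzi equation gives an upper bound in terms of the same quantity, and the two bounds are compatible only if the shear vanishes.
\par
The plan is as follows.
In Sec.~\ref{sec:wormhole}, we define static thin shell wormholes.
In Sec.~\ref{sec:junction}, we reduce the junction conditions and list the spherical solutions.
In Sec.~\ref{sec:shear}, we derive the two bounds on the shear.
In Sec.~\ref{sec:uniqueness}, we prove the uniqueness theorem.
In Sec.~\ref{sec:perturbation}, we study static perturbations with a nonconstant lapse.
We conclude in Sec.~\ref{sec:conclusion}.
Spacetimes are four-dimensional, and all fields are smooth up to the throat on each side.

\section{Static thin shell wormhole}
\label{sec:wormhole}
\subsection{Definition}
\begin{definition}[Static exterior]
A static exterior $(M,g,N)$ is a connected Riemannian $3$-manifold $(M,g)$ with a compact connected boundary $\Sigma$ and a function $N$, positive up to $\Sigma$, such that
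\begin{equation}
\label{eq:static}
N\Ric=\nabla^2N,\qquad \Delta N=0.
\end{equation}
The complement of a compact subset of $M$ is required to be diffeomorphic to the exterior of a ball in $\mathbb{R}^3$, where
\begin{equation}
\label{eq:af}
g_{ij}=\delta_{ij}+O_2(|x|^{-1}),\qquad N=1-\frac{m}{|x|}+O_2(|x|^{-2}).
\end{equation}
\end{definition}
Eq.~(\ref{eq:static}) is the vacuum Einstein equation for $-N^2dt^2+g$.
The symbol $O_2$ includes the corresponding decay of two derivatives.
The expansion~(\ref{eq:af}) follows from the usual weaker notion of asymptotic flatness~\cite{kennefick}.
We make no assumption on the sign of the mass $m$, the topology of $M$ or $\Sigma$, or the critical points of $N$.
\begin{definition}[Static thin shell wormhole]
\label{definition:wormhole}
A static thin shell wormhole is a pair of static exteriors $(M_\pm,g_\pm,N_\pm)$ whose boundaries are identified isometrically with a surface $(\Sigma,\gamma)$ on which $N_+/N_-$ is constant.
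The spacetimes are joined along the shell $\mathbb{R}\times\Sigma$ with $N_+dt_+=N_-dt_-$.
We call $\Sigma$ the throat, and we call it a mouth when it is regarded as the boundary of $M_+$ or of $M_-$.
The wormhole is equipotential if $N_\pm$ are constant on $\Sigma$.
\end{definition}
The first junction condition is built into the definition.
No isometry between $M_+$ and $M_-$ is assumed.

\subsection{Geometry of the mouths}
Let $\nu_\pm$ be the unit normal of $\Sigma$ pointing into $M_\pm$.
We decompose the second fundamental form $A_\pm=\nabla\nu_\pm$ and define the surface acceleration $\alpha_\pm$ by
\begin{equation}
A_\pm=\kappa_\pm\gamma+B_\pm,\qquad \mathrm{tr}B_\pm=0,\qquad \alpha_\pm=\frac{\nu_\pm(N_\pm)}{N_\pm}.
\end{equation}
Thus $2\kappa_\pm$ is the mean curvature and $B_\pm$ is the shear.
The Gauss curvature of $\gamma$ is denoted by $K$.
For a function $f$ on $\Sigma$, both $\av{f}$ and $\bar f$ denote the average over $\Sigma$, and $\Var f=\av{(f-\bar f)^2}$.
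\begin{definition}[Convex mouth]
The mouth in $M_\pm$ is convex if $A_\pm$ is positive semidefinite everywhere.
\end{definition}

\subsection{Matter on the shell}
Let $h$ be the induced metric of the shell, $\chi_\pm$ its second fundamental forms with respect to $\nu_\pm$, and $\theta_\pm$ their traces.
In mixed components, $\chi_\pm=\mathrm{diag}(\alpha_\pm,A_\pm)$.
With our orientations, the second junction condition~\cite{israel} gives the surface stress energy tensor as
\begin{equation}
\label{eq:israel}
S=-\frac{1}{8\pi}\left[\chi_++\chi_--(\theta_++\theta_-)h\right].
\end{equation}
\begin{definition}[Uniform shell]
The shell is uniform if $S^a{}_b=\mathrm{diag}(-\varrho,p,p)$ with constants $\varrho$ and $p$.
It is a pure tension shell if $S=-\epsilon h$, i.e. $\varrho=-p=\epsilon$.
\end{definition}
In vacuum, $S$ is divergence free with respect to $h$.
This makes the tension $\epsilon$ of a pure tension shell constant automatically.
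For a uniform shell it gives $(\varrho+p)\,dN_\pm=0$ along $\Sigma$.
Hence \emph{a wormhole with a uniform shell is automatically equipotential unless the shell has pure tension}.

\section{Junction conditions without $Z_2$-symmetry}
\label{sec:junction}
\subsection{Reduced junction conditions}
For a uniform shell, Eq.~(\ref{eq:israel}) is equivalent to
\begin{equation}
\label{eq:junction}
\kappa_++\kappa_-=-4\pi\varrho,\qquad \alpha_++\alpha_-=4\pi(\varrho+2p),\qquad B_+=-B_-.
\end{equation}
We write $B=B_+$ and denote its eigenvalues by $\pm s$ with $s\ge0$.
Both mouths are convex if and only if $s\le\min(\kappa_+,\kappa_-)$.
\par
Since $N_\pm$ is harmonic, $4\pi m_\pm=\int_\Sigma N_\pm\alpha_\pm$.
In the equipotential case we therefore have $m_+/N_++m_-/N_-=(\varrho+2p)|\Sigma|$ on $\Sigma$.
In particular, $\varrho+2p>0$ whenever both masses are positive.
\par
For $\varrho\neq0$ we introduce
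\begin{equation}
\label{eq:parameters}
\lambda=-2\pi\varrho,\qquad \eta=-\frac{\varrho+2p}{\varrho},\qquad q=1+2\eta,
\end{equation}
so that $\kappa_++\kappa_-=2\lambda$ and $\alpha_++\alpha_-=2\eta\lambda$.
Pure tension corresponds to $\eta=1$ and $q=3$.
\begin{proposition}
\label{proposition:junction}
A static thin shell wormhole with a uniform shell and $\varrho\ne0$ satisfies
\begin{equation}
\label{eq:linear}
\alpha_\pm=q\lambda-(1+\eta)\kappa_\pm,\qquad \kappa_\pm+2\alpha_\pm=q\kappa_\mp.
\end{equation}
If it is equipotential, then also
\begin{align}
\label{eq:gauss}
K&=\kappa_\pm^2+2\alpha_\pm\kappa_\pm-s^2=q\kappa_+\kappa_--s^2,\\
\label{eq:codazzi}
\dv B&=-\eta\,d\kappa_+.
\end{align}
\end{proposition}
\begin{proof}
By Eq.~(\ref{eq:static}), each side is scalar flat and $\Ric(\nu,\nu)=-2\alpha\kappa-N^{-1}\Delta_\gamma N$ on $\Sigma$.
The Gauss equation $K=\det A-\Ric(\nu,\nu)$ becomes
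\begin{equation}
\label{eq:gauss-general}
K=\kappa_\pm^2+2\alpha_\pm\kappa_\pm-s^2+N_\pm^{-1}\Delta_\gamma N_\pm.
\end{equation}
The last two terms are common to the two sides.
Put $\kappa_\pm=\lambda\pm\beta$ and $\alpha_\pm=\eta\lambda\pm b$.
The difference of the two equations is $4\lambda[(1+\eta)\beta+b]=0$.
This gives Eq.~(\ref{eq:linear}), and Eq.~(\ref{eq:gauss}) follows.
\par
If $N$ is constant on $\Sigma$, then $\Ric(\nu,X)=N^{-1}\nabla^2N(\nu,X)=X(\alpha)$ for $X$ tangent to $\Sigma$.
The Codazzi equation $\dv A-2d\kappa=\Ric(\nu,\cdot)$ then reads $\dv B=d(\kappa_++\alpha_+)$, which is Eq.~(\ref{eq:codazzi}).
\end{proof}
Under the $Z_2$-symmetry, $B=0$ and $\kappa_\pm=\lambda$.
Without it, Eq.~(\ref{eq:linear}) says for pure tension only that the traces $\theta_\pm=\alpha_\pm+2\kappa_\pm$ equal $3\lambda$.
The shell need not be a photon surface of either side.

\subsection{Spherical solutions}
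Join two Schwarzschild regions $r\ge r_0$ of masses $m_\pm<r_0/2$ and put $y_\pm=\sqrt{1-2m_\pm/r_0}$.
Then $B=0$, $\kappa_\pm=y_\pm/r_0$ and $\alpha_\pm=(1-y_\pm^2)/(2r_0y_\pm)$.
Eq.~(\ref{eq:junction}) is equivalent to
\begin{equation}
\label{eq:family}
y_++y_-=2\lambda r_0,\qquad y_+y_-=\frac1q.
\end{equation}
For given $\lambda>0$ and $q>0$, these known solutions (see e.g.~\cite{garcia,forghani}) form a one-parameter family labeled by $y_+/y_-\in(0,\infty)$.
A mass can be zero or negative.
All members have convex mouths and constant $K>0$.

\section{Shear of the throat}
\label{sec:shear}
In this section we compare the quantities
\begin{equation}
W:=\av{s^2},\qquad V:=\Var\kappa_+=\Var\kappa_-
\end{equation}
for an equipotential wormhole with a uniform shell.

\subsection{Inequalities for a static exterior}
Define
\begin{equation}
F(u)=\frac{u^2}{4(1+u)}\qquad(u>-1).
\end{equation}
It increases with $|u|$ on each side of $u=0$, and $F(2\alpha/\kappa)=\alpha^2/(\kappa^2+2\alpha\kappa)$.
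\begin{proposition}
\label{proposition:exterior}
Let $(M,g,N)$ be a static exterior with $N=N_0$ on $\Sigma$, and put $u=N_0^{-2}-1$.
If $u=0$, then $N\equiv1$, $\alpha=m=0$ and $g$ is flat.
If $u\ne0$, then $m$ and $\alpha$ have the sign of $u$, the latter at every point of $\Sigma$, and the following hold.
\begin{enumerate}
\item[(i)] At a point of $\Sigma$ where $|\alpha|$ is largest, $\kappa\ge2\alpha/u>0$.
\item[(ii)] $\av{\alpha^2}\ge4\pi F(u)/|\Sigma|$. If equality holds, $(M,g,N)$ is a region $r\ge r_0$ of the Schwarzschild solution.
\end{enumerate}
\end{proposition}
This proposition is not new.
Both parts come from Robinson's identity~\cite{robinson}.
Part~(ii) follows from the monotonicity formula of Agostiniani and Mazzieri~\cite{am} when $m>0$, and~\cite{cclp,ccf} treat $m<0$.
A direct proof for both signs is given in Appendix~\ref{app:exterior}.
\begin{proposition}[Sign of the energy]
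\label{proposition:sign}
Consider an equipotential wormhole with a uniform shell.
If $\varrho+2p>0$ and both mouths are convex, or if the shell has pure tension $\epsilon\ne0$, then $\lambda>0$ and $\eta>0$.
\end{proposition}
\begin{proof}
In the first case, Eq.~(\ref{eq:junction}) shows that $\alpha>0$ on one side.
By Proposition~\ref{proposition:exterior}(i), $\kappa>0$ somewhere on that side, while $\kappa\ge0$ on the other.
Hence $\varrho<0$, and the claim follows.
\par
In the second case $\eta=1$.
Suppose $\lambda<0$.
Then $\alpha<0$ on one side, say $\alpha_+<0$.
At a minimum point of $\alpha_+$ we have $\kappa_+>0$, and so $\alpha_-=2\kappa_+-\lambda>0$ by Eq.~(\ref{eq:linear}).
Thus $\alpha_-=2\lambda-\alpha_+$ is positive everywhere and is largest at the same point.
It follows that $\kappa_->0$ there as well, contradicting $\kappa_++\kappa_-=2\lambda<0$.
\end{proof}

\subsection{Lower bound from the exteriors}
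When $\lambda>0$ we can choose the unit of length so that $\lambda=1$.
\begin{proposition}
\label{proposition:lower}
Consider an equipotential wormhole with a uniform shell, $\lambda=1$, $\eta>0$ and $\alpha_+>0$.
Then $\kappa_\pm>0$ and
\begin{equation}
\label{eq:lower}
W\ge\frac{q^2}{\max\alpha_+}\av{(\kappa_+-\min\kappa_+)\,\kappa_-}.
\end{equation}
The same holds with the two sides exchanged.
\end{proposition}
\begin{proof}
Write $\kappa=\kappa_+$, $\alpha=\alpha_+$ and $k=\kappa^2+2\alpha\kappa$.
By Eq.~(\ref{eq:linear}), the maximum $\alpha_0$ of $\alpha$ and the minimum $\kappa_0$ of $\kappa$ are attained at the same point.
Let $k_0$ be the value of $k$ there.
Proposition~\ref{proposition:exterior}(i) gives $\kappa_0>0$ and $u\ge2\alpha_0/\kappa_0$.
Hence $q\kappa_-=\kappa+2\alpha>0$ and $F(u)\ge\alpha_0^2/k_0$.
Since $\Sigma$ is connected, the Gauss--Bonnet theorem and Eq.~(\ref{eq:gauss}) give $4\pi/|\Sigma|\ge\av{K}=\av{k}-W$.
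Proposition~\ref{proposition:exterior}(ii) therefore implies
\begin{equation}
W\ge\av{k-\frac{k_0\alpha^2}{\alpha_0^2}}.
\end{equation}
The integrand factorizes as
\begin{equation}
k-\frac{k_0\alpha^2}{\alpha_0^2}
=\frac{\alpha_0\kappa-\alpha\kappa_0}{\alpha_0}\left(\kappa+2\alpha+\frac{\alpha\kappa_0}{\alpha_0}\right).
\end{equation}
By Eq.~(\ref{eq:linear}), $\alpha_0\kappa-\alpha\kappa_0=q(\kappa-\kappa_0)\ge0$, and the last factor is at least $q\kappa_-$.
\end{proof}

\subsection{Upper bound from the Codazzi equation}
If $\kappa_+$ is constant and $\Sigma$ is a sphere, Eq.~(\ref{eq:codazzi}) forces $B=0$ by Hopf's argument~\cite{hopf}.
We need a quantitative version with an explicit constant.
The proof uses an $L^2$ estimate of Bochner--H\"ormander type.
Its integration by parts resembles that in the almost-Schur lemma of De~Lellis and Topping~\cite{delellis}, which goes in the opposite direction and bounds the fluctuation of a trace by a trace-free part.
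\par
We also use the L\'evy--Gromov inequality~\cite{gromov} in the following form.
On a closed connected surface with $K\ge K_{\min}>0$, a smooth region of area $a|\Sigma|$ has boundary length at least $|\Sigma|\sqrt{K_{\min}\,a(1-a)}$.
\begin{proposition}
\label{proposition:upper}
Suppose that $K>0$, that Eq.~(\ref{eq:codazzi}) holds, and that $W>0$.
Then there is a number $J\ge0$ such that
\begin{equation}
\label{eq:upper}
W\le\eta^2\left(1+\frac J2\right)V,\qquad J\le\frac{K_{\max}}{K_{\min}}.
\end{equation}
If $K\le C\kappa_+$ for a constant $C>0$, the same $J$ satisfies
\begin{equation}
\label{eq:upper-refined}
J\le\frac{C}{K_{\min}}\left(\bar\kappa_++2\sqrt{V(4+J)}\right).
\end{equation}
\end{proposition}
\begin{proof}
Derivatives in this proof are taken on $(\Sigma,\gamma)$.
For a vector field $X$, let $LX$ be the trace-free symmetric part of $\nabla X$.
The adjoint of $L$ is $-\dv$.
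For any $X$ and any trace-free symmetric tensor $Z$ we have (Appendix~\ref{app:bochner})
\begin{gather}
\label{eq:bochner-x}
\av{|\nabla X|^2}=\av{2|LX|^2+K|X|^2},\qquad
\av{(\dv X)^2}\le2\av{|LX|^2+K|X|^2},\\
\label{eq:bochner-z}
\av{|\dv Z|^2}=\av{\tfrac12|\nabla Z|^2+K|Z|^2}\ge2K_{\min}\av{|Z|^2}.
\end{gather}
By Eq.~(\ref{eq:bochner-z}), the operator $-L\dv=\frac12\nabla^*\nabla+K$ is elliptic, self-adjoint and positive.
We solve $-L\dv Z=B$ and put $X=-\dv Z$, so that $LX=B$.
Since $\av{|B|^2}=2W$,
\begin{equation}
\av{|X|^2}=\av{Z\cdot B}\le\sqrt{\frac{\av{|X|^2}}{2K_{\min}}}\sqrt{2W},
\qquad\text{hence}\qquad
\av{|X|^2}\le\frac{W}{K_{\min}}.
\end{equation}
Define $J=\av{K|X|^2}/W$.
Then $J\le K_{\max}/K_{\min}$, and Eq.~(\ref{eq:bochner-x}) gives $\av{|\nabla X|^2}=(4+J)W$ and $\av{(\dv X)^2}\le(4+2J)W$.
Using Eq.~(\ref{eq:codazzi}) and integrating by parts twice, we find
\begin{equation}
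2W=\av{B\cdot LX}=\eta\av{X(\kappa_+)}=-\eta\av{(\kappa_+-\bar\kappa_+)\dv X}\le|\eta|\sqrt{V(4+2J)W}.
\end{equation}
This proves Eq.~(\ref{eq:upper}).
\par
Next, write a smooth function $f\ge0$ as $f=\int_0^\infty\mathbf{1}_{\{f>c\}}\,dc$, and let $a(c)|\Sigma|$ be the area of $\{f>c\}$.
Minkowski's integral inequality, the L\'evy--Gromov inequality and the coarea formula give
\begin{equation}
\sqrt{\Var f}\le\int_0^\infty\sqrt{a(c)(1-a(c))}\,dc\le\frac{\av{|\nabla f|}}{\sqrt{K_{\min}}}.
\end{equation}
For $f=|X|^2$, the right-hand side is at most $2W\sqrt{4+J}/K_{\min}$ by the Cauchy--Schwarz inequality.
Eq.~(\ref{eq:upper-refined}) now follows from
$JW\le C\av{\kappa_+f}\le C\big(\bar\kappa_+\bar f+\sqrt{V\Var f}\,\big)$.
\end{proof}

\section{Uniqueness of thin shell wormholes}
\label{sec:uniqueness}
\subsection{Proof of the uniqueness}
\begin{theorem}[Uniqueness without $Z_2$-symmetry]
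\label{theorem:uniqueness}
Consider a static thin shell wormhole with a uniform shell.
If the shell has pure tension, assume that the wormhole is equipotential.
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\varrho+2p>0$ and both mouths are convex;
\item[(b)] the shell has pure tension $\epsilon\ne0$ and both mouths are convex;
\item[(c)] the shell has pure tension $\epsilon\ne0$ and $0<K_{\max}\le7K_{\min}$.
\end{enumerate}
Then $\varrho<0$, the throat is a round sphere of some radius $r_0$, and each side is the region $r\ge r_0$ of a Schwarzschild spacetime.
The masses $m_\pm$ and the radius obey Eq.~(\ref{eq:family}).
\end{theorem}
\begin{proof}
The wormhole is equipotential in all cases.
By Proposition~\ref{proposition:sign}, $\lambda>0$ and $\eta>0$, so (b) is a special case of (a).
We set $\lambda=1$.
By Proposition~\ref{proposition:exterior}, each of $\alpha_\pm$ is everywhere positive, everywhere negative or identically zero.
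As $\alpha_++\alpha_-=2\eta>0$, we may assume $\alpha_+>0$.
Then $\kappa_\pm>0$ by Proposition~\ref{proposition:lower}.
Under (a), Eq.~(\ref{eq:gauss}) gives $K\ge2\alpha_+\kappa_+$.
Thus $K>0$ under both (a) and (c).
\par
We claim that $W=0$.
Suppose $W>0$, so that Proposition~\ref{proposition:upper} applies and $V>0$.
Under (c) it gives $W\le9V/2$.
We shall contradict it by showing that
\begin{align}
\label{eq:goal-a}
&W\ge q^2V\quad\text{and}\quad\eta^2(1+J/2)<q^2&&\text{under (a)},\\
\label{eq:goal-c}
&W>9V/2&&\text{under (c)}.
\end{align}
We use $\eta<q/2$ repeatedly.
\par\medskip
\emph{Case 1: $\alpha_-\le0$.}
Write $\kappa=\kappa_+$, $\alpha=\alpha_+$, $\kappa_0=\min\kappa$, $\alpha_0=\max\alpha$ and $\tau=\kappa-\kappa_0$.
Eq.~(\ref{eq:linear}) gives
\begin{equation}
\label{eq:range1}
2\eta\le\alpha\le\alpha_0<q,\qquad 0\le\tau<\kappa\le\frac{1}{1+\eta},\qquad \kappa_-\ge\frac{q}{1+\eta}>1.
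\end{equation}
Hence Eq.~(\ref{eq:lower}) yields
\begin{equation}
W\ge\frac{q^2\av{\tau}}{1+\eta}\ge q^2\av{\tau^2}\ge q^2V.
\end{equation}
This proves Eq.~(\ref{eq:goal-c}), where $q=3$, and the first half of Eq.~(\ref{eq:goal-a}).
It remains to estimate $J$ under (a).
\par
We have $K\ge2\alpha\kappa=2\alpha(q-\alpha)/(1+\eta)$, which is a concave function of $\alpha\in[2\eta,\alpha_0]$.
Also $K\le q\kappa(2-\kappa)$.
Therefore
\begin{equation}
\label{eq:k-bounds1}
K_{\min}\ge\min\left(\frac{4\eta}{1+\eta},\,2\alpha_0\kappa_0\right),\qquad
K_{\max}\le\frac{q^2}{(1+\eta)^2},\qquad K\le2q\kappa.
\end{equation}
If $2\alpha_0\kappa_0\ge4\eta/(1+\eta)$, then $J\le q^2/[4\eta(1+\eta)]$ and $\eta^2(1+J/2)\le\eta^2+q^2/8<q^2$, as required.
\par
Otherwise $\alpha_0(q-\alpha_0)<2\eta$, that is, $(\alpha_0-1)(\alpha_0-2\eta)>0$.
Since $\alpha_0\ge2\eta$, this means $\alpha_0>\max(1,2\eta)\ge q/2$.
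Consequently
\begin{equation}
\label{eq:k-min1}
K_{\min}\ge q\kappa_0,\qquad \kappa_0=\frac{q-\alpha_0}{1+\eta}<2\eta.
\end{equation}
Here $\kappa_0$ may be arbitrarily small, and we use Eq.~(\ref{eq:upper-refined}).
From $q=\alpha_0+(1+\eta)\kappa_0$ and $\kappa+2\alpha=q\kappa_->\alpha_0$, we get
\begin{equation}
\frac{q^2\kappa_-}{\alpha_0}=(\kappa+2\alpha)\left(1+\frac{(1+\eta)\kappa_0}{\alpha_0}\right)\ge\kappa+2\alpha+\kappa_0.
\end{equation}
Eq.~(\ref{eq:lower}) and the convexity $s\le\kappa$ thus give
\begin{equation}
\av{\tau(\kappa+2\alpha+\kappa_0)}\le W\le\av{\kappa^2}=\kappa_0^2+\av{\tau(\kappa+\kappa_0)}.
\end{equation}
It follows that $4\eta\av{\tau}\le\av{2\alpha\tau}\le\kappa_0^2$.
With Eqs.~(\ref{eq:range1}) and~(\ref{eq:k-min1}), we obtain
\begin{equation}
\bar\kappa\le\frac32\kappa_0,\qquad V\le\av{\tau^2}\le\av{\tau}\le\frac{\kappa_0^2}{4\eta}.
\end{equation}
Eq.~(\ref{eq:upper-refined}) with $C=2q$ now gives
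\begin{equation}
J\le3+2\sqrt{\frac{4+J}{\eta}}\le3+\frac{4+J}{4}+\frac4\eta.
\end{equation}
Hence $J\le\frac{16}{3}(1+1/\eta)$, and
\begin{equation}
\eta^2\left(1+\frac J2\right)\le\frac{11}{3}\eta^2+\frac83\eta<(1+2\eta)^2=q^2.
\end{equation}
\par\medskip
\emph{Case 2: $\alpha_->0$.}
Now $0<\alpha_\pm<2\eta$, so
\begin{equation}
\label{eq:range2}
\frac{1}{1+\eta}<\kappa_\pm<\frac{q}{1+\eta}.
\end{equation}
Put
\begin{equation}
\mu=\frac{2\eta}{q^2}\le\frac14,\qquad \Pi=\bar\kappa_+\bar\kappa_-,\qquad v=\sqrt{V/\Pi},\qquad d_\pm=\bar\kappa_\pm-\min\kappa_\pm.
\end{equation}
Since $\kappa_++\kappa_-$ is constant, $\av{\kappa_+\kappa_-}=\Pi-V$, and so $0<v<1$.
Proposition~\ref{proposition:lower} applies to both sides and gives
\begin{equation}
\label{eq:two-sided}
d_\pm\bar\kappa_\mp\le\mu W+V.
\end{equation}
We also have $d_+d_--V=\av{(\kappa_+-\min\kappa_+)(\kappa_--\min\kappa_-)}\ge0$.
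The product of the two inequalities~(\ref{eq:two-sided}) therefore implies $\sqrt{V\Pi}\le\mu W+V$, or
\begin{equation}
\label{eq:lower2}
\mu W\ge\Pi v(1-v)=\frac{1-v}{v}\,V.
\end{equation}
\par
Under (c), $\mu=2/9$, and $\beta=\kappa_+-1$ satisfies $|\beta|<1/2$ by Eq.~(\ref{eq:range2}).
Then $V<\frac14-\bar\beta^2\le\frac14(1-\bar\beta^2)=\Pi/4$.
Thus $v<1/2$, and Eq.~(\ref{eq:lower2}) gives Eq.~(\ref{eq:goal-c}).
\par
Under (a), $s^2\le\kappa_+\kappa_-$ and hence $W\le\Pi(1-v^2)$.
Eq.~(\ref{eq:lower2}) gives $v\le\mu(1+v)$, that is,
\begin{equation}
v\le\mu':=\frac{\mu}{1-\mu}=\frac{2\eta}{1+2\eta+4\eta^2}.
\end{equation}
Note that $\mu'\le1/3$ and $q\mu'<1$.
Using Eq.~(\ref{eq:lower2}) once more, we get
\begin{equation}
W\ge\frac{1-2\mu}{\mu^2}\,V=\frac{1+4\eta^2}{4\eta^2}\,q^2V\ge q^2V.
\end{equation}
Furthermore, $\mu W+V\le\Pi[\mu+(1-\mu)v^2]\le\mu'\Pi$, so Eq.~(\ref{eq:two-sided}) gives $d_\pm\le\mu'\bar\kappa_\pm$.
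By Eq.~(\ref{eq:range2}), $\bar\kappa_-\le q\bar\kappa_+$.
At a point where $\kappa_+\ge\bar\kappa_+$, we then have
\begin{equation}
\bar\kappa_+\le\kappa_+\le\bar\kappa_++d_-\le(1+q\mu')\bar\kappa_+\le2\bar\kappa_+,\qquad
\frac23\bar\kappa_-\le\kappa_-\le\bar\kappa_-.
\end{equation}
At the other points the same holds with the sides exchanged.
Hence $2\Pi/3\le\kappa_+\kappa_-\le2\Pi$ everywhere.
Eq.~(\ref{eq:gauss}) gives $2\eta\kappa_+\kappa_-\le K\le q\kappa_+\kappa_-$.
Therefore $J\le3q/(2\eta)$ and
\begin{equation}
\eta^2\left(1+\frac J2\right)\le\eta^2+\frac34q\eta<\frac58q^2.
\end{equation}
This establishes Eq.~(\ref{eq:goal-a}) and completes the proof that $W=0$.
\par\medskip
\emph{The exteriors.}
With $W=0$, Eq.~(\ref{eq:lower}) shows that $\kappa_+$ is constant.
Then $\kappa_\pm$, $\alpha_\pm$ and $K=\kappa_\pm^2+2\alpha_\pm\kappa_\pm>0$ are all constant.
Consider a side with $\alpha\ne0$.
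By Proposition~\ref{proposition:exterior}(i), $u$ and $2\alpha/\kappa>-1$ have the same sign and $|u|\ge|2\alpha/\kappa|$.
Thus $F(u)\ge\alpha^2/K$, and
\begin{equation}
\alpha^2\ge\frac{4\pi}{|\Sigma|}F(u)\ge KF(u)\ge\alpha^2.
\end{equation}
Equality holds in Proposition~\ref{proposition:exterior}(ii), so that side is a Schwarzschild exterior.
This applies to $M_+$, and hence $\Sigma$ is a round sphere of some radius $r_0$.
\par
If $\alpha_-=0$, then $M_-$ is flat and its boundary is an umbilic round sphere with $\kappa_-=\sqrt K=1/r_0$.
In Gaussian normal coordinates its metric near $\Sigma$ is that of the exterior of a Euclidean ball.
Filling in this ball gives a smooth complete flat manifold with Euclidean volume growth, which is $\mathbb{R}^3$ by the Bishop--Gromov theorem.
So $M_-$ is the Schwarzschild exterior of zero mass.
Finally, the junction conditions give Eq.~(\ref{eq:family}).
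\end{proof}

\subsection{Pure tension wormholes}
The $Z_2$-symmetry can now be read off from the two masses.
\begin{corollary}
\label{corollary:mass}
In cases (b) and (c) of Theorem~\ref{theorem:uniqueness}, $\epsilon<0$ and
\begin{equation}
\left(1-\frac{2m_+}{r_0}\right)\left(1-\frac{2m_-}{r_0}\right)=\frac19,\qquad
m_++m_-\le-\frac{1}{3\sqrt3\,\pi\epsilon}.
\end{equation}
The following are equivalent: equality holds in the mass bound; $m_+=m_-$; the wormhole is $Z_2$-symmetric.
In that case $m_\pm=r_0/3=-1/(6\sqrt3\,\pi\epsilon)$.
\end{corollary}
\begin{proof}
The first relation is the square of $y_+y_-=1/3$.
Eq.~(\ref{eq:family}) gives $r_0\ge1/(\sqrt3\lambda)$, with equality if and only if $y_+=y_-$.
It also gives $m_++m_-=\frac43r_0-2\lambda^2r_0^3$, which is strictly decreasing in this range of $r_0$.
The claims follow with $\lambda=-2\pi\epsilon$.
\end{proof}
Theorem~3 of~\cite{koga} is recovered as follows.
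The regular foliation assumed there makes $\Sigma$ connected and $\alpha_\pm\ne0$.
The $Z_2$-symmetry gives $\alpha_\pm=\lambda$ and $A_\pm=\lambda\gamma$.
By Proposition~\ref{proposition:sign}, $\lambda>0$, so the mouths are convex and Corollary~\ref{corollary:mass} applies.
\par
The restriction in Definition~\ref{definition:wormhole} to two exteriors sharing one throat cannot simply be dropped.
The member $(y_+,y_-)=(1,1/3)$ of the family~(\ref{eq:family}) is flat on one side.
We can therefore remove from $\mathbb{R}^3$ any finite number of disjoint closed balls of radius $r_0=2/(3\lambda)$, at arbitrary positions, and attach to each boundary a Schwarzschild exterior of mass $4r_0/9$.
The result is an exact static pure tension solution with convex equipotential mouths and, in general, no spatial symmetry.
Removing two balls from a large flat $3$-torus gives an example with exactly two ends.

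\section{Static perturbations with a nonconstant lapse}
\label{sec:perturbation}
For pure tension, Theorem~\ref{theorem:uniqueness} retains Koga's assumption of a constant lapse on the shell.
Here we show that the assumption is unnecessary at linear order around every spherical solution.
This is the counterpart, for asymmetric throats, of Yoshino's perturbative uniqueness of photon surfaces~\cite{yoshino}.
\begin{proposition}
\label{proposition:perturbation}
Perturb a pure tension wormhole of the family~(\ref{eq:family}) to first order, within the class of Definition~\ref{definition:wormhole} and at fixed $\epsilon$, without requiring it to be equipotential.
Then every multipole $\ell\ge1$ of the perturbation is pure gauge.
\end{proposition}
\begin{proof}
In this proof we set $r_0=1$ instead of $\lambda=1$.
The background has $\kappa_\pm=y_\pm=\lambda\pm\beta$ and $\alpha_\pm=\lambda\mp2\beta$ with $|\beta|<\lambda$.
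Let $Y$ be a spherical harmonic of degree $\ell$.
\par
First let $\ell\ge2$.
Time-independent odd-parity perturbations without $dt\,dx^i$ terms vanish in the Regge--Wheeler gauge.
The decaying even-parity solution on either side is~\cite{rw}
\begin{equation}
ds^2=-f(1+HY)dt^2+(1-HY)\frac{dr^2}{f}+r^2\left[1-(H-D)Y\right]d\Omega^2,
\end{equation}
where $f=1-2m/r$ and, for $m\neq0$,
\begin{equation}
H=c\,(x^2-1)Q_\ell''(x),\qquad D=-2c\,Q_\ell'(x),\qquad x=\frac rm-1.
\end{equation}
Here $c$ is a constant, $Q_\ell$ is the Legendre function of the second kind, $|x|>1$, and $x$ has the sign of $m$.
For $m=0$, $H=c\,r^{-\ell-1}$ and $D=0$.
\par
Legendre's equation reads $H=\ell(\ell+1)cQ_\ell+xD$.
Since $x^{\ell+1}Q_\ell$ is a power series in $x^{-2}$ with positive coefficients, $cQ_\ell$ and $xD$ have the same sign.
Thus $0<xD/H<1$ if $c\ne0$ and $m\ne0$.
From now on, $H$ and $D$ are evaluated at $r=1$.
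The perturbation of $\kappa$ of the sphere $r=1$ is $Y$ times
\begin{equation}
\frac y2\left[H-\partial_r(H-D)\right]=\frac32yH+G,\qquad
G=\begin{cases}
(\ell-1)(\ell+2)\,yD/(4m)&(m\ne0),\\
(\ell-1)H/2&(m=0).
\end{cases}
\end{equation}
For either value of $m$ and $c\ne0$, we conclude that
\begin{equation}
\label{eq:signs}
|D|<|H|,\qquad G/H>0.
\end{equation}
\par
Let the mouths be displaced by $n_\pm Y\nu_\pm$.
The trace-free part of the first junction condition excludes a relative tangential displacement.
The condition $B_+=-B_-$ gives $n_+=-n_-=:n$.
The matching of the lapses and of the area elements gives
\begin{equation}
H_--H_+=4\lambda n=(H_+-D_+)-(H_--D_-).
\end{equation}
In particular $2H_+-D_+=2H_--D_-$.
By Eq.~(\ref{eq:signs}), $H_+$ and $H_-$ either both vanish or have the same sign.
\par
The displacement adds $n_\pm[y_\pm(\alpha_\pm-y_\pm)+\ell(\ell+1)/2]Y$ to $\kappa_\pm$.
The sum of these two terms is $-6\lambda\beta nY=\frac32\beta(H_+-H_-)Y$.
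Using $H_+-H_-=(D_+-D_-)/2$, the linearization of $\kappa_++\kappa_-=2\lambda$ becomes
\begin{equation}
\sum_\pm\left[\frac32(\lambda H_\pm\pm\beta D_\pm)+G_\pm\right]=0.
\end{equation}
By Eq.~(\ref{eq:signs}) and $|\beta|<\lambda$, each bracket has the sign of $H_\pm$.
Hence $c_\pm=0$ and $n=0$.
\par
For $\ell=1$, the perturbation of each exterior is pure gauge~\cite{zerilli}, and only the displacements remain.
They change $\theta_\pm$ by
\begin{equation}
(2-2y_\pm^2-\alpha_\pm^2)\,n_\pm Y=\frac{(1-y_\pm^2)(9y_\pm^2-1)}{4y_\pm^2}\,n_\pm Y.
\end{equation}
This must vanish by Eq.~(\ref{eq:linear}), which was derived without the equipotential condition.
So $n_\pm=0$ unless $\{y_+,y_-\}=\{1,1/3\}$.
In that case, the lapse matching $\alpha_+n_+=\alpha_-n_-$ forbids a displacement on the curved side, and a displacement on the flat side is a translation.
\end{proof}
By Birkhoff's theorem, the $\ell=0$ perturbation only moves the solution along the family~(\ref{eq:family}).

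\section{Conclusion}
\label{sec:conclusion}
We studied static vacuum thin shell wormholes without assuming that the two sides are isometric.
The junction conditions then leave room for shear and for a varying mean curvature of the mouths (Sec.~\ref{sec:junction}).
The exteriors require a minimum amount of shear for a given variation, whereas the Codazzi equation on a positively curved throat allows only a limited amount (Sec.~\ref{sec:shear}).
For convex mouths the two requirements force spherical symmetry, for every uniform shell with $\varrho+2p>0$ (Theorem~\ref{theorem:uniqueness}).
For a given pure tension, the solutions form a one-parameter family, and the wormhole of Koga's theorem is its member of largest total mass (Corollary~\ref{corollary:mass}).
\par
Two questions remain open.
We do not know whether there is a solution whose throat is neither convex nor pinched.
For pure tension, we have removed the equipotential condition only at linear order (Proposition~\ref{proposition:perturbation}).
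Our argument is also specific to four dimensions, because it uses the Gauss--Bonnet theorem and the absence of transverse traceless tensors on a two-sphere.

\appendix
\section{Proof of the inequalities for a static exterior}
\label{app:exterior}
We prove Proposition~\ref{proposition:exterior} by the method of~\cite{robinson,am,cclp}.
If $N_0=1$, the maximum principle gives $N\equiv1$, so $\Ric=0$ and $g$ is flat.
If $N_0\ne1$, then $N$ lies strictly between $N_0$ and $1$ in the interior.
By the Hopf lemma, $\nu(N)$ has the sign of $1-N_0$, and so does $4\pi m=\int_\Sigma\nu(N)$.
\par
Define
\begin{equation}
w=1-N^2,\qquad P=\frac{|\nabla N|^2}{w^4},\qquad
T=\nabla^2N+\frac{6N}{w}\left(dN\otimes dN-\frac13|\nabla N|^2g\right),
\end{equation}
and $\mathcal{L}\phi=\dv(w^2N^{-1}\nabla\phi)$.
The tensor $T$ is trace free.
Bochner's formula and Eq.~(\ref{eq:static}) give $\dv(N^{-1}\nabla|\nabla N|^2)=2N^{-1}|\nabla^2N|^2$.
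It follows that
\begin{align}
\label{eq:grad-p}
dP&=\frac{2}{w^4}T(\nabla N,\cdot),\\
\label{eq:robinson}
\mathcal{L}P&=\frac{2|\nabla^2N|^2}{Nw^2}+\frac{24\,\nabla^2N(\nabla N,\nabla N)}{w^3}+\frac{48N|\nabla N|^4}{w^4}=\frac{2|T|^2}{Nw^2}.
\end{align}
Eq.~(\ref{eq:robinson}) is a form of Robinson's identity.
By Eq.~(\ref{eq:af}), $P\to P_\infty=1/(16m^2)$ and $|\nabla P|=O(|x|^{-2})$ at infinity.
\par
Since $T$ is trace free, $|T(\nabla N,\cdot)|^2\le\frac23|T|^2|\nabla N|^2$.
Hence $R_\delta=\sqrt{P+\delta}$ with $\delta>0$ satisfies
\begin{equation}
\mathcal{L}R_\delta=\frac{\mathcal{L}P}{2R_\delta}-\frac{w^2|\nabla P|^2}{4NR_\delta^3}\ge\frac{|T|^2}{3Nw^2R_\delta}.
\end{equation}
Let $w_0=1-N_0^2$ and $\Phi=|w|^{-1}-|w_0|^{-1}$.
This function vanishes on $\Sigma$, is positive in the interior, and obeys $w^2N^{-1}\nabla\Phi=2\sgn(m)\nabla N$.
Thus
\begin{equation}
\dv\left(\Phi w^2N^{-1}\nabla R_\delta-2\sgn(m)R_\delta\nabla N\right)=\Phi\,\mathcal{L}R_\delta.
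\end{equation}
The first term in the parentheses is $O(|x|^{-3})$ and has no flux at infinity.
The second has flux $-8\pi|m|\sqrt{P_\infty+\delta}$ there.
Integrating over $M$ and letting $\delta\to0$, we obtain
\begin{equation}
\label{eq:integral}
\int_\Sigma\sqrt P\,|\nabla N|-\pi\ge\frac{1}{6\sup\sqrt P}\int_M\frac{\Phi|T|^2}{Nw^2}\ge0.
\end{equation}
On $\Sigma$, $\sqrt P\,|\nabla N|=N_0^2\alpha^2/w_0^2=\alpha^2/(4F(u))$.
This proves the inequality in (ii).
\par
Because $\int_\Sigma|\nabla N|=4\pi|m|$, Eq.~(\ref{eq:integral}) also gives $\max_\Sigma P\ge P_\infty$.
By Eq.~(\ref{eq:robinson}) and the maximum principle, $P$ attains its maximum over $M$ at each point of $\Sigma$ where $|\alpha|$ is largest.
At such a point, $\nabla^2N(\nu,\nu)=-2\kappa\,\nu(N)$ and Eq.~(\ref{eq:grad-p}) give
\begin{equation}
0\ge\nu(P)=4P\left(\frac{2\alpha}{u}-\kappa\right).
\end{equation}
This proves (i).
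\par
If equality holds in (ii), then $T=0$ and $P\equiv P_\infty$.
The function $r=2m/w$ then has $|\nabla r|=N=\sqrt{1-2m/r}$ and no critical points.
Its level sets are spheres, since they are so near infinity.
By $T=0$, they are umbilic with principal curvatures $N/r$.
Therefore $g=N^{-2}dr^2+r^2\hat\gamma$ with $\hat\gamma$ independent of $r$.
The Gauss equation~(\ref{eq:gauss-general}) for a level set gives the curvature $N^2/r^2+2m/r^3=1/r^2$.
Thus $\hat\gamma$ is the unit round metric, and the exterior is Schwarzschild.

\section{Bochner identities on the throat}
\label{app:bochner}
We derive the standard formulas~(\ref{eq:bochner-x}) and~(\ref{eq:bochner-z}), working in a local orthonormal frame of $(\Sigma,\gamma)$.
For a vector field $X$, put $\omega=\nabla_1X_2-\nabla_2X_1$.
Pointwise,
\begin{equation}
|\nabla X|^2=|LX|^2+\frac{(\dv X)^2+\omega^2}{2},\qquad
\nabla_iX_j\nabla^jX^i=|LX|^2+\frac{(\dv X)^2-\omega^2}{2}.
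\end{equation}
The Ricci identity gives $\av{\nabla_iX_j\nabla^jX^i}=\av{(\dv X)^2-K|X|^2}$.
Hence $\av{(\dv X)^2+\omega^2}=2\av{|LX|^2+K|X|^2}$, and Eq.~(\ref{eq:bochner-x}) follows.
\par
For a trace-free symmetric tensor $Z$, we have
$\dv Z=(\nabla_1Z_{11}+\nabla_2Z_{12},\,\nabla_1Z_{12}-\nabla_2Z_{11})$.
It follows pointwise that
\begin{equation}
|\nabla Z|^2-\nabla_iZ_{jk}\nabla^jZ^{ik}=\sum_k(\nabla_1Z_{2k}-\nabla_2Z_{1k})^2=|\dv Z|^2,\qquad
|\dv Z|^2\le|\nabla Z|^2.
\end{equation}
The Ricci identity $\nabla^i\nabla_jZ_{ik}=\nabla_j(\dv Z)_k+2KZ_{jk}$ gives $\av{\nabla_iZ_{jk}\nabla^jZ^{ik}}=\av{|\dv Z|^2-2K|Z|^2}$.
This yields the equality in Eq.~(\ref{eq:bochner-z}).
Substituting $|\nabla Z|^2\ge|\dv Z|^2$ into that equality yields the inequality.

\begin{thebibliography}{99}
\bibitem{visser} M.~Visser, Phys. Rev. D \textbf{39}, 3182 (1989); Nucl. Phys. B \textbf{328}, 203 (1989).
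\bibitem{israel} W.~Israel, Nuovo Cimento B \textbf{44}, 1 (1966).
\bibitem{garcia} N.~Montelongo Garcia, F.~S.~N.~Lobo, and M.~Visser, Phys. Rev. D \textbf{86}, 044026 (2012).
\bibitem{forghani} S.~D.~Forghani, S.~H.~Mazharimousavi, and M.~Halilsoy, \emph{Asymmetric thin-shell wormholes}, arXiv:1801.05516.
\bibitem{wang} X.~Wang, P.-C.~Li, C.-Y.~Zhang, and M.~Guo, Phys. Lett. B \textbf{811}, 135930 (2020).
\bibitem{wielgus} M.~Wielgus, J.~Hor\'ak, F.~Vincent, and M.~Abramowicz, Phys. Rev. D \textbf{102}, 084044 (2020).
\bibitem{barcelo} C.~Barcel\'o and M.~Visser, Nucl. Phys. B \textbf{584}, 415 (2000).
\bibitem{koga} Y.~Koga, \emph{Photon surfaces as pure tension shells: Uniqueness of thin shell wormholes}, arXiv:2003.10859.
\bibitem{cederbaum} C.~Cederbaum, \emph{Uniqueness of photon spheres in static vacuum asymptotically flat spacetimes}, arXiv:1406.5475.
\bibitem{cg1} C.~Cederbaum and G.~J.~Galloway, \emph{Uniqueness of photon spheres via positive mass rigidity}, arXiv:1504.05804.
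\bibitem{cg2} C.~Cederbaum and G.~J.~Galloway, J. Math. Phys. \textbf{62}, 032504 (2021).
\bibitem{cclp} C.~Cederbaum, A.~Cogo, B.~Leandro, and J.~Paulo dos Santos, \emph{Uniqueness of static vacuum asymptotically flat black holes and equipotential photon surfaces in $n+1$ dimensions \`a la Robinson}, arXiv:2403.14422.
\bibitem{ccf} C.~Cederbaum, A.~Cogo, and A.~Fehrenbach, arXiv:2407.21522.
\bibitem{yoshino} H.~Yoshino, Phys. Rev. D \textbf{95}, 044047 (2017).
\bibitem{harvie} B.~Harvie and Y.-K.~Wang, \emph{A rigidity theorem for asymptotically flat static manifolds and its applications}, arXiv:2305.08570.
\bibitem{am} V.~Agostiniani and L.~Mazzieri, Commun. Math. Phys. \textbf{355}, 261 (2017), arXiv:1504.04563.
\bibitem{raulot} S.~Raulot, \emph{On the ADM mass of critical area-normalized capacitors}, arXiv:2501.13427.
\bibitem{kennefick} D.~Kennefick and N.~\'O~Murchadha, Class. Quantum Grav. \textbf{12}, 149 (1995).
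\bibitem{robinson} D.~C.~Robinson, Gen. Relativ. Gravit. \textbf{8}, 695 (1977).
\bibitem{hopf} H.~Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Mathematics Vol.~1000 (Springer, 1983).
\bibitem{delellis} C.~De~Lellis and P.~M.~Topping, \emph{Almost-Schur lemma}, arXiv:1003.3527.
\bibitem{gromov} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces} (Birkh\"auser, 1999), Appendix~C.
\bibitem{rw} T.~Regge and J.~A.~Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).
\bibitem{zerilli} F.~J.~Zerilli, Phys. Rev. D \textbf{2}, 2141 (1970).
\end{thebibliography}

\end{document}
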